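# Universal sums of generalized pentagonal numbers via a single identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_k(x)=(k-2)\binom x2+x$. Z.-W. Sun proved that, for $k\ne3,6$, at most twenty sums $ap_k+bp_k+cp_k$ are universal over $\mathbb Z$, all with $k=5$, and he established the universality of six of them. We give a simpler proof of this theorem. One identity shows that, for coefficients prime to $3$ with sum at most $8$, the pentagonal sum represents $n$ exactly when the triangular sum represents $3n$. The only result quoted in the proof is the three-square theorem. The same identity gives a short proof of Sun's theorem that $x^2+3y^2+24z^2$ represents every $6n+1$. We also treat the other candidates by hand, so that the whole classification no longer needs a computer.

*Keywords:* polygonal numbers, universal sums, ternary quadratic forms.

*Mathematics Subject Classification:* Primary 11E25; Secondary 11D85, 11E20.

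## 1. Introduction

Write $\mathbb N=\{0,1,2,\ldots\}$. For $k\ge3$, the *generalized $k$-gonal numbers* are the values of
$$p_k(x)=(k-2)\frac{x(x-1)}2+x\qquad(x\in\mathbb Z).$$
Given positive integers $a,b,c$, the sum $ap_k+bp_k+cp_k$ is *universal over $\mathbb Z$* if every $n\in\mathbb N$ equals $ap_k(x)+bp_k(y)+cp_k(z)$ for suitable integers $x,y,z$.

By the Gauss–Legendre theorem (see [N, pp. 17–23]), a positive integer is a sum of three squares unless it has the form $4^i(8j+7)$ with $i,j\in\mathbb N$. In 1862 Liouville (cf. [D99, p. 23]) settled the case $k=3$, where the universal triples $(a,b,c)$ are
$$(1,1,1),\ (1,1,2),\ (1,1,4),\ (1,1,5),\ (1,2,2),\ (1,2,3),\ (1,2,4).$$
This covers $k=6$ too, because $p_6(\mathbb Z)=p_3(\mathbb Z)$. Guy [Gu] noticed that $p_5+p_5+p_5$ is universal over $\mathbb Z$. Our main purpose is to simplify the proof of the following result.

**Theorem 1.1** (Sun [S15, Theorem 1.1]). (i) *Let $k\ge4$, $k\neq6$ and $1\le a\le b\le c$. If $ap_k+bp_k+cp_k$ is universal over $\mathbb Z$, then $k=5$, $a=1$, and $(b,c)$ is one of the twenty pairs*
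$$(1,c)\ (1\le c\le10,\ c\ne7),\qquad(2,c)\ (c=2,3,4,6,8),\qquad(3,c)\ (c=3,4,6,7,8,9).$$

(ii) *For $(b,c)=(1,2),(1,4),(1,5),(2,2),(2,4),(3,6)$, the sum $p_5+bp_5+cp_5$ is universal over $\mathbb Z$.*

Since $24p_5(x)+1=(6x-1)^2$, the sum $p_5+bp_5+cp_5$ represents $n$ if and only if the equation
$$x^2+by^2+cz^2=N,\qquad N:=24n+1+b+c,\tag{1.1}$$
has a solution with $\gcd(xyz,6)=1$. We call such a solution *good*. We call a solution *odd* if $2\nmid xyz$.

*Remark* 1.2. In [S15] each sum in part (ii) has its own argument for removing multiples of $3$. These arguments use three identities for the forms $x^2+my^2$ $(m=2,5,8)$, an identity of Réalis, Liouville's theorem, and part of a later theorem of that paper. We use only the identity (2.1) below. It gives the following principle with no division into cases. *If $a_1,\ldots,a_m$ are positive integers prime to $3$ with sum at most $8$, then*
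$$n\in a_1p_5(\mathbb Z)+\cdots+a_mp_5(\mathbb Z)\iff 3n\in a_1p_3(\mathbb Z)+\cdots+a_mp_3(\mathbb Z).\tag{1.2}$$
So Guy's sum and five of Sun's six sums are Liouville's sums in disguise. The sixth requires one linear substitution. In part (i), a single argument excludes the five exceptional pentagonal sums, while the case $k\ne5$ remains a small finite check.

The same tool shortens the proof of another result of Sun.

**Theorem 1.3** (Sun [S15, Theorem 1.7(i)]). *For each $n\in\mathbb N$, the equation $x^2+3y^2+24z^2=6n+1$ is solvable in integers. Hence $n$ is a triangular number plus an even square plus a generalized pentagonal number.*

Of the thirteen candidates left open in [S15], six were settled by Ge and Sun [GS] and seven by Oh [O]. Oh's proof uses genus theory, the Minkowski–Siegel formula and machine computation. We prove all thirteen without these tools.

**Theorem 1.4** (Guy, Sun, Ge and Sun, Oh). *All twenty sums in Theorem 1.1(i) are universal over $\mathbb Z$.*

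Section 2 contains the complete proof of Theorem 1.1 and does not depend on what follows it. Theorems 1.3 and 1.4 are proved in Sections 3 and 4. We do not revisit the other results of [S15] on mixed sums, such as the finite search leading to 95 candidates for universality over $\mathbb N$.

## 2. Proof of Theorem 1.1

*Proof of Theorem 1.1(i).* Put $G=p_k(\mathbb Z)=\{0,1,k-3,k,3k-8,3k-3,\ldots\}$. Since $1$ is represented, $a=1$. Any natural number missing from $G$ is an upper bound for $b$, and any natural number missing from $G+bG$ is an upper bound for $c$.

*Case* 1. $k=5$.

Here $G=\{0,1,2,5,7,12,\ldots\}$, so $b\le3$. For $b=1,2,3$ the set $G+bG$ misses $11,8,9$ respectively. This leaves the twenty listed pairs together with
$$(1,7),\ (1,11),\ (2,5),\ (2,7),\ (3,5).$$
For these five pairs, $c\ge5$ is a prime and $-b$ is a quadratic nonresidue modulo $c$. Take
$$N=(1+b)c^2+73c\equiv1+b+c\pmod{24}.$$
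A good solution of (1.1) must have $x=cu$ and $y=cv$ with $u,v$ prime to $6$. Then
$$73-z^2=c\,(u^2+bv^2-1-b)$$
is a nonnegative multiple of $24c>73$. Thus $z^2=73$, which is absurd.

*Case* 2. $k\ne5$.

Now $2,3\notin G$, so $b\le2$ and $3\notin G+G$. The set $G+2G$ misses $5$ if $k\in\{4,7\}$, and misses $4$ otherwise. Only seven pairs $(b,c)$ remain, and the table gives a number outside $G+bG+cG$ for each. (The less obvious entries are those of [S15].)

| $k$ | $G$ | $(1,1)$ | $(1,2)$ | $(1,3)$ | $(2,2)$ | $(2,3)$ | $(2,4)$ | $(2,5)$ |
|---|---|---|---|---|---|---|---|---|
| $4$ | $0,1,4,9,16,\ldots$ | 7 | 14 | 6 | 7 | 10 | 14 | 10 |
| $7$ | $0,1,4,7,13,18,27,34,\ldots$ | 10 | 23 | 6 | 19 | 31 | 131 | 10 |
| $8$ | $0,1,5,8,16,\ldots$ | 4 | 14 | 7 | 6 | 9 | 13 | 4 |
| $9$ | $0,1,6,9,19,\ldots$ | 4 | 5 | 8 | 7 | 7 | 14 | 4 |
| $11$ | $0,1,8,11,\ldots$ | 4 | 5 | 6 | 6 | 7 | 9 | 4 |
| $10$ or $\ge12$ | $G\cap[0,8]\subseteq\{0,1,7\}$ | 4 | 5 | 6 | 6 | 8 | 8 | 4 |

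Only the entry $131$ needs more elements of $G$ than are shown. For $k=7$ the list continues $46,55,70,81,99,112,133$. The odd $g\in G$ below $131$ give $(131-g)/2=65,62,59,52,38,25,16$, and none of these lies in $G+2G$. This proves part (i). ∎

**Lemma 2.1.** *Let $a_1,\ldots,a_m$ be positive integers prime to $3$ with sum $A\le8$, and let $x_1,\ldots,x_m$ be integers with $\sum a_ix_i^2\equiv A\pmod3$. Suppose that all the $x_i$ are odd, or that $A\le5$ and at most one $x_i$ is zero. Then $\sum a_ix_i^2=\sum a_iy_i^2$ for some integers $y_i$ with $3\nmid y_i$ and $y_i\equiv x_i\pmod2$.*

*Proof.* We change only the coordinates indexed by $I=\{i:3\mid x_i\}$, which we may assume to be nonempty. We have
$$B:=\sum_{i\in I}a_i\equiv A-\sum_{i=1}^ma_ix_i^2\equiv0\pmod3.$$
Hence $B\in\{3,6\}$ and $|I|\ge2$, so the $x_i$ with $i\in I$ are not all zero. Write them as $x_i=3^eu_i$, where $e\ge1$ and $3\nmid u_j$ for some $j\in I$. Expanding the squares gives
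$$\sum_{i\in I}a_i(3u_i-d)^2=9\sum_{i\in I}a_iu_i^2,\qquad\text{where }d=\frac6B\sum_{i\in I}a_iu_i.\tag{2.1}$$
The integer $d$ is even. This is clear for $B=3$, and for $B=6$ it holds because all the $u_i$ are then odd. Changing the sign of $u_j$ alters $d$ modulo $3$, so we may assume that $3\nmid d$.

Therefore the step $u_i\mapsto3u_i-d$ multiplies $\sum_{i\in I}a_iu_i^2$ by $9$, preserves parities, and produces numbers prime to $3$. Performing it $e$ times, with a new choice of sign each time, proves the lemma. ∎

*Remark* 2.2. Since $8p_3(x)+1=(2x+1)^2$, the right side of (1.2) says that $24n+A=\sum a_ix_i^2$ with all $x_i$ odd. The left side says the same with all $x_i$ prime to $6$. So Lemma 2.1 proves (1.2). The bound $8$ is sharp, as the coefficients $1,8$ with $n=3$ show.

Special cases of the lemma are known. For the coefficients $1,1,1$, (2.1) is the identity of Réalis, whose relevance to Guy's sum was pointed out by H. Pan (see [S15, (1.4)]). The binary cases go back to Jones; see [JP, p. 173], [S15, Lemma 2.1] and [O, Section 2]. What we add is that they are all one identity, and that the congruence for $B$ makes it applicable whichever coordinates are divisible by $3$.

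We also need an elementary fact. If $5\mid r^2+s^2$, then $s\equiv2r\pmod5$ after a change of sign, and
$$\frac{r^2+s^2}5=\Big(\frac{r+2s}5\Big)^2+\Big(\frac{2r-s}5\Big)^2\tag{2.2}$$
is a sum of two integer squares.

*Proof of Theorem 1.1(ii).* Fix $n\in\mathbb N$.

(a) We treat Guy's pair $(1,1)$ and the first five pairs together. By Lemma 2.1, any odd solution of (1.1) yields a good one. Odd solutions exist by Liouville's theorem, but we can also write them down directly.

By the Gauss–Legendre theorem, each number $M$ below equals $r^2+s^2+t^2$. Its residue class forces the stated conditions, up to order and signs. In the last row, note that three numbers $\pm1$ cannot sum to $0$ modulo $5$.

| $(b,c)$ | $M$ | conditions | odd solution of (1.1) |
|---|---|---|---|
| $(1,1)$ | $N\equiv3\pmod 8$ | $r,s,t$ odd | $(r,\ s,\ t)$ |
| $(1,2)$ | $N/2\equiv2\pmod 4$ | $r,s$ odd, $t$ even | $(r+t,\ r-t,\ s)$ |
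| $(1,4)$ | $N\equiv6\pmod 8$ | $r,s,t/2$ odd | $(r,\ s,\ t/2)$ |
| $(2,2)$ | $N\equiv5\pmod 8$ | $r,s/2$ odd, $t\equiv0\pmod4$ | $(r,\ \frac{s+t}2,\ \frac{s-t}2)$ |
| $(2,4)$ | $2N\equiv14\pmod{16}$ | $r\equiv1,\ s\equiv5\pmod 8$, $t/2$ odd | $(\frac{r+s}2,\ \frac t2,\ \frac{r-s}4)$ |
| $(1,5)$ | $5N\equiv35\pmod{40}$ | $r,s,t$ odd, $t\equiv0,\ s\equiv2r\pmod 5$ | $(\frac{r+2s}5,\ \frac{2r-s}5,\ \frac t5)$ |

(b) Let $(b,c)=(3,6)$. As in [S15], we start from $12n+5$. It is a sum of one odd square and two even squares, so
$$12n+5=u^2+2v^2+2w^2\qquad\text{with }u\text{ odd and }v\equiv w\pmod2.$$
Since $12n+5$ is not a square, at most one of $u,v,w$ is zero. By Lemma 2.1 and a choice of signs, we may take $u\equiv v\equiv w\equiv1\pmod3$. Put
$$x=u-v-w,\qquad z=\frac{u+2w}3,\qquad y=z+v-w.$$
These are odd integers with $3\nmid x$ and $y\equiv z\pmod3$, and
$$x^2+3(y^2+2z^2)=2(u^2+2v^2+2w^2)=24n+10.$$
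Applying Lemma 2.1 to $y^2+2z^2$ gives a good solution. Theorem 1.1 is proved. ∎

## 3. Proof of Theorem 1.3

For a positive odd integer $m$, we can write $2m=r^2+s^2+4w^2$ with $r,s$ odd. Taking $u,v=(r\pm s)/2$ gives
$$m=u^2+v^2+2w^2,\qquad u\not\equiv v\pmod2.\tag{3.1}$$

*Proof of Theorem 1.3.* The first assertion is trivial if $m=6n+1$ is a square. Otherwise at most one of $u,v,w$ in (3.1) is zero, and Lemma 2.1 lets us assume that $3\nmid uvw$. After interchanging $u,v$ and changing a sign if necessary, $v\equiv w\pmod6$. Then
$$6n+1=u^2+3\Big(\frac{v+2w}3\Big)^2+24\Big(\frac{v-w}6\Big)^2.$$

If $6n+1=x^2+3y^2+24z^2$, then $x-y$ is odd, $x+3y$ is prime to $6$, and
$$n=\frac{(x-y)^2-1}8+(2z)^2+\frac{(x+3y)^2-1}{24}.$$
This is the second assertion. ∎

## 4. Proof of Theorem 1.4

In this section we quote one more classical result [D27, Theorem III]: *the form $r^2+s^2+3t^2$ represents every positive integer not of the form $9^i(9j+6)$ with $i,j\in\mathbb N$.*

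The next lemma is essentially contained in [S15, Lemma 3.2] and [GS, Lemma 2.2]. It rests on the identity
$$u^2+3v^2=\Big(\frac{u+3v}2\Big)^2+3\Big(\frac{u-v}2\Big)^2.\tag{4.1}$$

**Lemma 4.1.** *Let $w=u^2+3v^2$ with $u,v\in\mathbb Z$.*

(i) *If $u,v$ are odd, then $w=x^2+3y^2$ with $x,y$ even.*

(ii) *If $u\not\equiv v\pmod2$, then $4w=x^2+3y^2$ with $x,y$ odd. Unless $3$ divides both $u$ and $v$, we may require $3\nmid y$.*

(iii) *If $w\equiv4\pmod8$, then $w=x^2+3y^2$ with $x,y$ odd. If $w\equiv4\pmod{24}$, we may require $\gcd(xy,6)=1$.*

*Proof.* For (i), arrange $u\equiv v\pmod4$ and use (4.1). For (ii), take $x=u+3v$ and $y=u-v$ with a suitable sign of $v$. In (iii) we may assume by (i) that $u,v$ are even, and then apply (ii) to $u/2,v/2$. ∎

*Proof of Theorem 1.4.* Seven pairs were treated in Section 2. For the other thirteen we seek a good solution of (1.1).

When $b=1$, it suffices to find $z$ prime to $6$ such that $N-cz^2$ is a sum of two squares. Indeed, this number is $2$ modulo $24$, so both squares are prime to $6$. Recall that a sum of two squares remains one when doubled and, by (2.2), when a factor $5$ is removed.

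(a) *The pairs $(2,6)$ and $(2,3)$.* As in [GS], we use Jacobi's identity
$$6(r^2+s^2+t^2)=2(r+s+t)^2+(r+s-2t)^2+3(r-s)^2.$$
For $(2,6)$, write $8n+3=r^2+s^2+t^2$ with $r,s,t$ odd and $r\not\equiv s\pmod4$. For $(2,3)$, write $36n+9=r^2+s^2+t^2$ with $r$ odd, $s,t$ even, and $r\equiv s\equiv t\pmod3$. We obtain the respective odd solutions
$$\Big(r+s+t,\ \frac{r+s-2t}2,\ \frac{r-s}2\Big)\quad\text{and}\quad\Big(\frac{r+s-2t}3,\ \frac{r+s+t}3,\ \frac{r-s}3\Big).$$
In both cases $3\mid x^2+2y^2$, so Lemma 2.1 makes $x,y$ prime to $6$. Now apply Lemma 4.1(iii) to $y^2+3z^2$ or to $x^2+3z^2$, respectively.

(b) *The pairs $(3,8)$ and $(1,10)$.* The starting points here follow [O].

For $(3,8)$, take $m=2n+1$ in (3.1), with $v\not\equiv w\pmod2$. Then $6n+3=3u^2+q^2+2z^2$, where $q=v+2w$ and $z=v-w$ is odd. By Lemma 2.1 applied to $q^2+2z^2$, we may assume that $z$ is prime to $6$. Lemma 4.1(iii) now applies to $N-8z^2=(2q)^2+3(2u)^2\equiv4\pmod{24}$.

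For $(1,10)$, write $60n+30$ as a sum of three squares. One of them is divisible by $5$, so (2.2) gives $12n+6=u^2+v^2+5z^2$. It suffices to make $z$ prime to $6$. Reducing modulo $3$, we may assume that $3\mid u$ and $v\equiv z\pmod3$. If $z$ is even, then $v$ and $d=(v+5z)/3$ are odd, and
$$v^2+5z^2=(v-d)^2+5(z-d)^2.$$
So we may take $z$ odd. If $3\mid z$, then $3$ divides $u$ and $v$, and we apply Lemma 2.1, with coefficients $1,5$, to the odd one of $u,v$ and to $z$.

(c) *The pairs $(2,8)$, $(1,8)$ and $(1,9)$.* If $M=r^2+s^2+t^2\equiv5\pmod6$, then exactly one of $r,s,t$ is divisible by $3$. Choose the signs of the other two so that $3\mid r+s+t$. Then
$$M=(r-d)^2+(s-d)^2+(t-d)^2,\qquad d=\tfrac23(r+s+t)\equiv2\pmod4.\tag{4.2}$$

For $(2,8)$, take $M=N=24n+11$, so that $r,s,t$ are odd, say with $3\mid t$. If the three squares are congruent modulo $16$, choose the sign of $t$ so that $t\equiv-r\pmod8$. Then in (4.2) we have
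$$(r-d)^2-(t-d)^2=(r-t)(r+t-2d)\equiv8\pmod{16}.$$
So we may assume that the three squares are not all congruent modulo $16$. After renaming and changing signs, $3\mid t$ and $s-t\equiv4\pmod8$. Now $(r,\frac{s+t}2,\frac{s-t}4)$ is a good solution.

For $(1,8)$, take $M=12n+5$ with $r$ odd and $s,t$ even. We need $z$ prime to $6$ with $M-4z^2$ a sum of two squares. By (4.2) we may assume that $t\equiv2\pmod4$. One of $t/2$ and $s/2$ serves as $z$, unless $3\mid t$ and $4\mid s$. In that case choose the sign of $s$ so that the odd number $q=r-s/2$ is divisible by $3$. Then
$$5M=(r+2s)^2+4\big(q^2+5(t/2)^2\big).$$
Lemma 2.1 rewrites $q^2+5(t/2)^2$ as $q_1^2+5z^2$ with $z$ prime to $6$. Hence $5(M-4z^2)$ is a sum of two squares, and so is $M-4z^2$.

For $(1,9)$, write $N=24n+11=r^2+s^2+9z^2$ with $r,s,z$ odd and $3\nmid rs$. We are done unless $3\mid z$. The units modulo $9$ are $\pm1,\pm2,\pm2^{-1}$, so up to order and signs $s\equiv r$ or $s\equiv2r\pmod9$. Accordingly,
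$$N=2\Big(\frac{r+s}2\Big)^2+9(z^2+2q^2)\quad\text{with }q=\frac{r-s}6,$$
or
$$5N=(r+2s)^2+9(q^2+5z^2)\quad\text{with }q=\frac{2r-s}3\text{ odd}.$$
In both cases $3\mid q$. Lemma 2.1 replaces $q,z$ by new values with $z$ prime to $6$, and the displayed equation then shows that $N-9z^2$ is a sum of two squares.

(d) *The pairs $(1,3)$, $(3,9)$ and $(3,3)$.* Here we follow [GS]. If $M=r^2+s^2+3t^2\equiv5\pmod8$, then $r$ or $s$ is odd, so by Lemma 4.1(iii) we may take $r,s,t$ all odd. Apply this to $M=24n+5$, $24n+13$ and $3(24n+7)$. Reducing modulo $3$, we obtain odd solutions of
$$24n+5=x^2+y^2+3z^2,\quad24n+13=x^2+3y^2+9z^2,\quad24n+7=x^2+3y^2+3z^2.$$
Here $3\nmid x$, and in the first equation also $3\nmid y$. To finish, apply Lemma 4.1(iii) to $x^2+3z^2$ in the first equation. In the second, apply it to $x^2+3y^2$ and then to $y^2+3z^2$. In the third, apply it to $x^2+3y^2$ and then to $x^2+3z^2$.

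(e) *The pairs $(1,6)$ and $(3,4)$.* We claim that if $m>0$ and $3\nmid m$, then $4m=u^2+v^2+3w^2$ with $w$ prime to $6$. By Lemma 4.1(ii), it suffices to write $m=r^2+s^2+3t^2$ so that one of the pairs $(r,t)$, $(s,t)$ has entries of opposite parity, not both divisible by $3$.

If $4\mid m$, induction gives a representation of $m$ with $t$ prime to $6$, and one of $r,s$ is then even. If $4\nmid m$, take any representation with $3\nmid r$. The pair $(r,t)$ works unless $r\equiv t\pmod2$, in which case $s$ is odd. We may then assume that $3\nmid t$, by applying (4.1) to $(r,t)$ if necessary; this preserves $3\nmid r$ and $r\equiv t\pmod2$. If $t$ is even, use $(s,t)$. If $t$ is odd, make $s,t$ even by Lemma 4.1(i) and use $(r,t)$. The claim follows.

With $m=3n+1$ we get $24n+8-6w^2=2(u^2+v^2)$, which settles $(1,6)$. With $m=6n+2$ we get $24n+8=u^2+v^2+3w^2$ and $u^2+v^2\equiv5\pmod{24}$. Up to order, $u$ and $v/2$ are then prime to $6$, which settles $(3,4)$.

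(f) *The pair $(3,7)$.* Every solution has $3\nmid xz$, so by Lemma 4.1(iii) it suffices to find one with $z$ odd. As in (d), write $7N=r^2+s^2+3t^2$ with $r,s,t$ odd.

We first arrange that $7\mid s$ with $r$ still odd, using a device from the proof of [S15, Theorem 1.14]. By symmetry, only the case $7\nmid rs$ needs attention. Modulo $7$ we have $r^2+s^2\equiv(2t)^2$, and a sum of two distinct nonzero squares is a nonsquare. Hence $r^2\equiv s^2\equiv(3t)^2\pmod7$. Choose the sign of $t$ so that $7\mid s+3t$, and apply (4.1) to $(s,t)$.

Now $7\mid r^2+3t^2$, so we may assume that $r\equiv2t\pmod7$. Then
$$x=\frac{2r+3t}7,\qquad y=\frac{r-2t}7,\qquad z=\frac s7$$
solve (1.1) with $y$ odd, and $x^2+7z^2$ is a positive multiple of $8$.

We finish as in [JOS, Section 3, case (xii)]. While $z$ is even, we have $x\equiv z\pmod4$, so multiplying $x+z\sqrt{-7}$ by $\omega=(3+\sqrt{-7})/4$ gives another element of $\mathbb Z[\sqrt{-7}]$ of the same norm. There are finitely many such elements. Since $\omega$ is not an algebraic integer, it is not a root of unity, so no element recurs. We therefore reach an odd $z$.

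All twenty pairs have now been treated. ∎
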